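# On the excess risk of least squares for Fourier dictionaries: the full range of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study empirical risk minimization on the first $D$ trigonometric functions, from $n$ observations with uniform random design, heteroscedastic noise and an arbitrary regression function. Saumard proved that, for bounded data, the excess risk concentrates around an explicit value $\mathcal C_m^2D/n$ when $(\ln n)^2\lesssim D\lesssim\sqrt n/\ln n$. Matrix concentration extends this to $D\ln D=o(n)$. Assuming only a second moment and nonzero noise, we prove that concentration holds if and only if $D\to\infty$ and $D/n\to0$. For $n\ge CD$, the mean excess risk is $(1+O(D/n))\mathcal C_m^2D/n$, uniformly over all laws of the response. For bounded responses, the relative error is of order $\sqrt{\ln n/D}+D/n$ with probability $1-n^{-\alpha}$. In the well-specified case, these two bounds extend to a large class of sparse and multivariate frequency sets.

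Keywords: empirical risk minimization, linear aggregation, Fourier dictionary, concentration inequality, random Gram matrix.

## 1 Introduction

Let $X$ be uniform on $\mathbb T=\mathbb R/\mathbb Z$, let $\mathbb EY^2<\infty$, and write
$$Y=s_*(X)+\sigma(X)\varepsilon,\qquad \mathbb E[\varepsilon|X]=0,\quad\mathbb E[\varepsilon^2|X]=1 .$$
For odd $D$, let $m$ be the space of real trigonometric polynomials of degree at most $(D-1)/2$. We call it the *standard* Fourier model. Denote by $s_m$ the orthogonal projection of $s_*$ onto $m$, and by $\hat s_m$ the least-squares estimator on $m$, computed from $n\ge D$ independent copies of $(X,Y)$. Its excess risk is $\|\hat s_m-s_m\|_2^2$. We ask when this quantity is close to $\mathcal C_m^2D/n$, where
$$\mathcal C_m^2=\mathbb E(Y-s_m(X))^2=\|\sigma\|_2^2+\|s_*-s_m\|_2^2 .$$

The main theorem of Saumard [Sau16, Section 3.1] assumes that $Y$ and $s_m$ are bounded and that $(\ln n)^2\lesssim D\lesssim\sqrt n/\ln n$. It bounds the relative error by a multiple of $\max\{\sqrt{\ln n/D},D/\sqrt n\}$, with probability $1-3n^{-\alpha}$. The extension to other dictionaries in [Sau17] has the same range of dimensions.

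Two general methods go further. First, the empirical Gram matrix tends to the identity when $D\ln D=o(n)$ [GPR07, Tro12, CDL13, HKZ14], and Saumard's argument then gives concentration in that range. Second, Lecué and Mendelson [LM16], Oliveira [Oli16] and Mourtada [Mou22] need no logarithm, and [Mou22] obtains the sharp leading constant for $D=o(n)$. These three works require small-ball or moment-equivalence conditions with dimension-free constants, which fail for the Fourier model [Sau16, Section 2].

The logarithm in the first method reflects a real degeneracy. The design has gaps of length about $\ln n/n$, so the smallest eigenvalue of the Gram matrix tends to zero when $D\gg n/\ln n$. For the Walsh basis, which is also uniformly bounded, the matrix is singular with high probability when $n\le\frac12D\ln D$.

We show that, for the Fourier model, the exact range of concentration is nevertheless $1\ll D\ll n$. We also replace the remainder $D/\sqrt n$ by $D/n$, which cannot be improved, and remove the assumption that $s_m$ is bounded. Section 2 bounds the inverse moments of the Gram matrix for general frequency sets, which controls the effect of the noise. Section 3 states the excess risk bounds. They need a separate argument for the approximation error $s_*-s_m$, which is not centered given the design. Sections 4 and 5 contain the proofs, and Section 5.5 states the classical inequalities (T1)–(T6) that we use.

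Throughout, $C$ and $c$ are positive constants that may change from line to line. They are absolute unless a dependence is indicated.

## 2 Inverse moments of the Gram matrix

### 2.1 General Fourier dictionaries

Let $X$ now be uniform on $\mathbb T^r$, and let $\Lambda=-\Lambda\subset\mathbb Z^r$ have $D$ elements. The model $m$ consists of the real functions in the span of $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$.

Let $\varphi(x)\in\mathbb R^D$ list the real orthonormal Fourier basis of $m$. Then $|\varphi(x)|^2=D$, and $\varphi(x+t)=O_t\varphi(x)$ for an orthogonal matrix $O_t$. We identify $f\in m$ with its coefficient vector, so that $f(x)=\langle f,\varphi(x)\rangle$. With $\varphi_i=\varphi(X_i)$, the Gram matrix is
$$G=\frac1n\sum_{i=1}^n\varphi_i\varphi_i^T .$$
It is almost surely invertible for $n\ge D$.

**Definition 1.** Fix $v\in\mathbb Z^r$ such that the integers $\langle v,\lambda\rangle$, $\lambda\in\Lambda$, are distinct, and let $W$ be their diameter. Set
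$$\kappa=1+\max_{\lambda\in\Lambda}\frac1D\sum_{\lambda'\ne\lambda}\ln\frac W{|\langle v,\lambda-\lambda'\rangle|}.$$

If these integers are $g$-separated, the $j$th nearest neighbour of each is at distance at least $gj/2$. Hence $\kappa\le1+\ln\frac{2eW}{g(D-1)}$. In particular:

- $\kappa<3$ for the standard model, and for boxes in any dimension, since a suitable $v$ maps a box onto an interval.
- $\kappa$ is bounded for subsets of a box of fixed relative density.
- $\kappa$ is bounded for arbitrarily sparse sets of integers whose consecutive gaps are comparable.

The same computation gives $\kappa<5$ for the squares $\{j|j|:|j|\le l\}$, because $\big|j|j|-i|i|\big|\ge(j-i)^2/2$.

### 2.2 A bound without logarithmic oversampling

**Theorem 2.** *For every $q\ge1$ there is $C_q$ such that, if $n\ge C_q\kappa D$, then*
$$\mathbb E\operatorname{tr}G^{-q}\le C_qD .$$

Small eigenvalues are therefore too rare to affect these traces. The proof needs no spatially localized kernel in the model, which is why it covers sparse frequency sets.

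The preprint [XS26] asserts that the expected risk is infinite for independent uniform nodes. Its argument deduces a small singular value from two close nodes. That step is valid only for $n\le D$, so it does not apply here.

## 3 Optimal excess risk bounds

In Sections 3.1 and 3.2, $m$ is the standard model.

### 3.1 Concentration in the bounded setting

**Theorem 3.** *For every $\alpha>0$ there is $C_\alpha$ with the following property. Assume that $|Y|\le A$ and $\mathcal C_m>0$, and set $b=1+\|s_m\|_\infty/A$. Suppose that*
$$b^4\ln n\le D\le n/C_\alpha,\qquad\text{and put}\qquad\varepsilon_n=C_\alpha\frac{A^2}{\mathcal C_m^2}\max\Big\{\sqrt{\frac{\ln n}D},\frac Dn\Big\}.$$
*Then, with probability at least $1-n^{-\alpha}$,*
$$(1-\varepsilon_n)\frac Dn\mathcal C_m^2\le\|\hat s_m-s_m\|_2^2\le(1+\varepsilon_n)\frac Dn\mathcal C_m^2\tag{1}$$
*and*
$$\Big|\|\hat s_m-s_m\|_2^2-\mathbb E\|\hat s_m-s_m\|_2^2\Big|\le C_\alpha A^2\frac Dn\Big(\sqrt{\frac{\ln n}D}+n^{-1/3}\Big).\tag{2}$$

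The classical bound on Lebesgue constants gives $b\le C\ln(2D)$. For large $n$, the lower constraint on $D$ thus follows from Saumard's condition $D\gtrsim(\ln n)^2$, with no assumption on $s_m$. If $s_m$ is bounded, $D\gtrsim\ln n$ is enough.

The first term of $\varepsilon_n$ has the size of the deviations of $\chi_D^2/D$ at this confidence level. The second term cannot be reduced. Indeed, if $s_*\in m$, formula (9) below and [Mou22, Corollary 1] give
$$\mathbb E\|\hat s_m-s_m\|_2^2=\frac{\mathcal C_m^2}n\,\mathbb E\operatorname{tr}G^{-1}\ge\frac{\mathcal C_m^2D}{n-D+1}.$$
By (2), a relative error of order $D/n$ then occurs with high probability whenever $D/n\gg\sqrt{\ln n/D}$.

### 3.2 The exact range under a second moment

**Theorem 4.** *Assume only that $\mathbb EY^2<\infty$.*

*(i) If $n\ge CD$, then*
$$\Big|\mathbb E\|\hat s_m-s_m\|_2^2-\frac Dn\mathcal C_m^2\Big|\le C\Big(\frac Dn\Big)^2\mathcal C_m^2 .$$

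*(ii) Fix the law of $(X,Y)$, with $\|\sigma\|_2>0$, and let $D=D_n\le n$. Then*
$$\frac{n\|\hat s_m-s_m\|_2^2}{D\,\mathcal C_m^2}\longrightarrow1\quad\text{in probability}$$
*if and only if $D\to\infty$ and $D/n\to0$.*

By (i) and Markov's inequality, the excess risk is at most $2x\,\mathcal C_m^2D/n$ with probability $1-1/x$, as soon as $n\ge CD$. The corresponding result of [Sau16, Section 3.2] needs a smooth regression function, a residual independent of $X$, and $D=o(n^{1/3})$.

### 3.3 Other frequency sets

**Theorem 5.** *Let $m$ be any model of Section 2.1.*

*(i) If $s_*\in m$, then Theorem 3 and Theorem 4(i) hold, with the upper constraints on $D$ replaced by $n\ge C_\alpha\kappa D$ and $n\ge C\kappa D$.*

*(ii) For arbitrary $s_*$, any $\delta>0$ and $n\ge C_\delta\kappa D$,*
$$\mathbb E\|\hat s_m-s_m\|_2^2\le\frac Dn\Big[\Big(1+C\frac Dn\Big)\|\sigma\|_2^2+C_\delta D^\delta\|s_*-s_m\|_2^2\Big].$$

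We do not know whether the factors $\kappa$ and $D^\delta$ can be removed for every frequency set. We have not optimized the constants.

## 4 Proofs related to Section 2

Let $N(t)$ be the number of eigenvalues of $G$ that are at most $t$. For $E\subset\mathbb T^r$, put $T_E=\int_E\varphi\varphi^T$. The deterministic ingredient is the following uncertainty principle, which we prove after the theorem.

**Lemma 6.** *Fix an absolute constant $C_*$ and let $2\le L\le C_*D$. There is a continuous family of positive semidefinite Hermitian $D\times D$ matrices $Q_x$ with*
$$\int Q_x\,dx=I,\qquad\|Q_x\|\le C\kappa D/L,$$
*and with the following property. For every measurable $B$, the number of eigenvalues of $T_{B^c}$ below $e^{-L/4}$ is at most the number of eigenvalues of $\int_BQ_x\,dx$ above $1/4$.*

**Proof of Theorem 2.** We may assume $D\ge2$. By integration in $L$, it suffices to prove
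$$\mathbb EN(e^{-L})\le2De^{-2qL}\qquad\text{for }L\ge L_0(q).\tag{3}$$

*Step 1: very small eigenvalues.* For a set $J$ of $D-1$ indices, let $V_J$ be the volume spanned by $(\varphi_j)_{j\in J}$, and let $g_J$ be a unit vector orthogonal to these vectors. By the Cauchy–Binet formula,
$$\sum_JV_J^2\sum_ig_J(X_i)^2=D\det(nG),\qquad\sum_JV_J^2\ge\frac{\det(nG)}{\lambda_{\min}(nG)}.$$
If $N(e^{-L})\ge1$, some $J$ therefore satisfies $\sum_ig_J(X_i)^2\le Dne^{-L}$. Since $n\ge4D$, at least $n/2$ indices outside $J$ then satisfy $g_J(X_i)^2\le4De^{-L}$.

There are at most $4^n$ choices of $J$ and of these indices. By (T2), for a large absolute constant $C_*$ and all $L\ge C_*D$,
$$\mathbb P(N(e^{-L})\ge1)\le(Ce^{-L/2D})^{n/2}\le e^{-Ln/8D}.$$
This proves (3) for such $L$. From now on $2\le L\le C_*D$, and $Q_x$ is given by Lemma 6.

*Step 2: the first half of the sample.* Let $n_0=\lfloor n/2\rfloor$. Let $G_1$ and $G_2$ be the Gram matrices of the first $n_0$ and the next $n_0$ points. For a finite list $\mathbf x$ of points, define
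$$S(\mathbf x)=n_0e^{-L}I+\sum_{x\in\mathbf x}\varphi(x)\varphi(x)^T,$$
$$u(y|\mathbf x)=\ln\big(1+\varphi(y)^TS(\mathbf x)^{-1}\varphi(y)\big)=\ln\frac{\det S(\mathbf x,y)}{\det S(\mathbf x)} .$$
We have $0\le u\le2L$, and $u$ decreases when points are added to $\mathbf x$. With fresh uniform points $X'_1,X'_2,\dots$, put
$$H(\mathbf x)=\int u(y|\mathbf x)Q_y\,dy,\qquad U_j(\mathbf x)=\sum_{0\le t<n_0-j}\mathbb E\,H(\mathbf x,X'_1,\dots,X'_t).$$
We use a matrix version of Khas'minskii's argument for exponential moments of additive functionals. It rests on the telescoping identity
$$\sum_{0\le t<k}\mathbb E\int u(y|\mathbf x,X'_1,\dots,X'_t)\,dy=\mathbb E\ln\frac{\det S(\mathbf x,X'_1,\dots,X'_k)}{\det S(\mathbf x)}.\tag{4}$$

Write $\mathbf X_j=(X_1,\dots,X_j)$ and $Z_j=U_{j+1}(\mathbf X_j)-U_{j+1}(\mathbf X_{j+1})$. Then $Z_j=\int\gamma(y)Q_y\,dy$ for a function $\gamma\ge0$. By (4), with $k=n_0-j-1$,
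$$\int\gamma=u(X_{j+1}|\mathbf X_j)-\mathbb E_{X'}\,u(X_{j+1}|\mathbf X_j,X'_1,\dots,X'_k)\le2L .$$
Hence $0\preceq\theta Z_j\preceq I$ for $\theta=c/(\kappa D)$.

Let $\mathbb E_j$ denote expectation given $\mathbf X_j$. We have $U_j(\mathbf X_j)=H(\mathbf X_j)+\mathbb E_jU_{j+1}(\mathbf X_{j+1})$ and $U_{j+1}\preceq U_j$, so $\mathbb E_jZ_j\preceq H(\mathbf X_j)$. The matrices
$$\Sigma_j=U_j(\mathbf X_j)+\tfrac12\sum_{i<j}H(\mathbf X_i)$$
therefore satisfy
$$\Sigma_{j+1}-\Sigma_j=\mathbb E_jZ_j-Z_j-\tfrac12H(\mathbf X_j)\preceq\tfrac12\mathbb E_jZ_j-Z_j .$$
By (T1), $\operatorname{tr}e^{\theta\Sigma_j}$ is a supermartingale.

By translation invariance, $\mathbb Eu(y|X'_1,\dots,X'_t)$ does not depend on $y$. Using (4) and $\operatorname{tr}G_1=D$, we get
$$\Sigma_0=\mathbb E\ln\det(I+e^LG_1)\,I\preceq2DL\,I .$$
Set $B=\{y:u(y|\mathbf X_{n_0})>L/4\}$. Monotonicity of $u$ gives $\Sigma_{n_0}\succeq\frac{n_0L}8\int_BQ_y\,dy$. By Lemma 6, the number $N_1$ of eigenvalues of $T_{B^c}$ below $e^{-L/4}$ satisfies
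$$\mathbb EN_1\le D\exp\big(\theta L(2D-n_0/32)\big)\le De^{-2qL},$$
provided that $n\ge C_q\kappa D$.

*Step 3: the second half.* Condition on $\mathbf X_{n_0}$ and write $S=S(\mathbf X_{n_0})$. For $n_0<i\le2n_0$, the matrices
$$e^{-L/4}\mathbf 1_{B^c}(X_i)\,S^{-1/2}\varphi_i\varphi_i^TS^{-1/2}$$
lie between $0$ and $I$. Iterating (T1) gives
$$\mathbb E\operatorname{tr}\exp\Big(n_0e^{-L/4}S^{-1/2}\big(\tfrac12T_{B^c}-G_2\big)S^{-1/2}\Big)\le D .$$
Let $N_2$ be the number of eigenvalues above $2qL$ of the matrix in the exponential. Then $\mathbb EN_2\le De^{-2qL}$. On a subspace of codimension at most $N_1+N_2$, every unit vector $f$ satisfies
$$\tfrac12e^{-L/4}\le\tfrac12\langle T_{B^c}f,f\rangle\le\langle G_2f,f\rangle+2qLe^{L/4}\big(\langle G_1f,f\rangle+e^{-L}\big).$$
Now $G_1+G_2\preceq3G$. If $\langle Gf,f\rangle\le e^{-L}$, the right side is at most $8qLe^{-3L/4}$, which is impossible for $L\ge L_0(q)$. Thus $N(e^{-L})\le N_1+N_2$, and (3) follows. ∎

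**Proof of Lemma 6.** Put $d=\lfloor c_0L/\kappa\rfloor$, where $c_0\le1/(2C_*)$ is a small constant fixed at the end. If $d\le1$, take $Q_x=\varphi(x)\varphi(x)^T$. This works because $T_{B^c}=I-T_B$, $e^{-L/4}<3/4$ and $D\le2\kappa D/(c_0L)$.

Assume now that $2\le d\le D/2$. We work with complex coefficients. Map the integers $\langle v,\lambda\rangle$ to points $\xi_\lambda\in[0,1]$ by subtracting their minimum and dividing by $W$.

*Step 1: a polynomial that separates the frequencies.* Split the points $\xi_\lambda$ into $d$ consecutive blocks of size $\lfloor D/d\rfloor$ or $\lceil D/d\rceil$. Let $J_k$ be the convex hull of the $k$th block, $\delta_k>0$ its length, and $z_k$ its midpoint plus $i\delta_k$. Consider the Takenaka–Malmquist functions
$$\mu_k(\xi)=\frac{\sqrt{\delta_k}}{\xi-\bar z_k}\prod_{h<k}\frac{\xi-z_h}{\xi-\bar z_h},\qquad\mu=(\mu_1,\dots,\mu_d).$$
With $\Pi(\xi)=\prod_k\frac{\xi-z_k}{\xi-\bar z_k}$, telescoping gives, for real $\xi$ and $\xi'$,
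$$1-\Pi(\xi)\overline{\Pi(\xi')}=-2i(\xi-\xi')\langle\mu(\xi),\mu(\xi')\rangle .$$
Therefore $|\langle\mu(\xi),\mu(\xi')\rangle|\le1/|\xi-\xi'|$. Also $|\mu(\xi)|^2=w(\xi)$, where
$$w=\sum_kw_k,\qquad w_k(\xi)=\frac{\delta_k}{|\xi-z_k|^2}.$$
Define
$$\mathbf p(\xi)=\mu(\xi)\otimes\mu(\xi)\prod_k(\xi-\bar z_k)^2,\qquad a_\lambda=\frac{\mathbf p(\xi_\lambda)}{|\mathbf p(\xi_\lambda)|}.$$
Then $\mathbf p$ is a vector-valued polynomial of degree less than $2d$, and the norms of its coefficients sum to at most $C^d$. We claim that, for every $\lambda$,
$$|\mathbf p(\xi_\lambda)|\ge e^{-C\kappa d},\qquad\sum_{\lambda'}|\langle a_\lambda,a_{\lambda'}\rangle|\le CD/d.\tag{5}$$

Fix $\xi=\xi_\lambda$. Its own block gives $w(\xi)\ge1/4$. Moreover $|\xi-z_k|\ge\frac12\max_{t\in J_k}|\xi-t|$, and each block contains at least $D/3d$ points other than $\xi$. Definition 1 thus gives $\prod_k|\xi-z_k|\ge2^{-d}e^{-3\kappa d}$. This proves the first bound.

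For the second bound, we use
$$|\langle a_\lambda,a_{\lambda'}\rangle|\le\min\Big\{1,\frac1{(\xi-\xi')^2w(\xi')w(\xi)}\Big\},\qquad\xi'=\xi_{\lambda'} .$$
Consider a block $J_k$ not containing $\xi$, and let $\xi'\in J_k$. Call the block *long* if $\delta_k>\operatorname{dist}(\xi,J_k)$. If it is not long, then $w(\xi')\ge1/(4\delta_k)$ gives
$$\frac1{(\xi-\xi')^2w(\xi')}\le\frac{4\delta_k}{\operatorname{dist}(\xi,J_k)^2}\le64\,w_k(\xi).$$
If it is long, let $J_h$ be the last long block between $\xi$ and $J_k$, when there is one. Then $|\xi'-z_h|\le2|\xi'-\xi|$ and $|\xi-z_h|\le4\delta_h$, so
$$\frac1{(\xi-\xi')^2w(\xi')}\le\frac4{\delta_h}\le64\,w_h(\xi).$$
Each index occurs at most once on the right of these bounds. Only the block of $\xi$ and the first long block on each side are left out. The sum in (5) is therefore at most $(64+3)\lceil D/d\rceil$.

*Step 2: definition of $Q$.* Let $j=\lceil C_2\kappa d\rceil$ and $a=j/C_0$. Here $C_0\ge1$ and then $C_2\ge2C_0$ are large absolute constants, so $2d\le a\le j$. Set $v_0=v/(2\pi W)$ and
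$$\mathcal Jg(x)=\sum_\lambda\hat g(\lambda)a_\lambda e_\lambda(x),\qquad\langle Q_yg,g\rangle=\frac1{2a}\int_{-a}^a|\mathcal Jg(y-tv_0)|^2dt .$$
Parseval's identity gives $\|\mathcal Jg\|_2=\|g\|_2$, so $\int Q_y\,dy=I$. By (5) and Schur's test, $\|Q_y\|\le CD/d\le C\kappa D/L$.

*Step 3: propagation of smallness.* We use the Remez inequality, in the spirit of [Naz93, Kov01]. Given $f$ with spectrum in $\Lambda$, define
$$\hat g(\lambda)=|\mathbf p(\xi_\lambda)|\hat f(\lambda),\qquad f_x(t)=\sum_\lambda\hat f(\lambda)e_\lambda(x)e^{i\xi_\lambda t}.$$
Then $|f_x(t)|=|f(x+tv_0)|$ and $\mathcal Jg(x)=\mathbf p(-i\partial_t)f_x(0)$.

On $[-a,a]$, the function $f_x$ differs from its Taylor polynomial $\tau_x$ of degree $j-1$ by at most
$$\varrho(x)=\frac{a^{j-1}}{(j-1)!}\int_{-a}^a|f_x^{(j)}(t)|\,dt,\qquad\text{and}\qquad\|\varrho\|_2\le2j(e/C_0)^j\|f\|_2 .$$
Put
$$B^*=\Big\{x:\int_{-a}^a\mathbf 1_B(x+tv_0)\,dt>a\Big\},\qquad\gamma(x)^2=\frac2a\int_{-a}^a|f\mathbf 1_{B^c}|^2(x+tv_0)\,dt .$$
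For $x\notin B^*$, we have $|\tau_x|\le\gamma(x)+\varrho(x)$ on a subset of $[-a,a]$ of measure at least $a/2$. By (T3) and Cauchy's estimate, the derivatives of $\tau_x$ at $0$ of order less than $2d\le a$ are at most $48^j(\gamma(x)+\varrho(x))$. Hence $|\mathcal Jg(x)|\le C_1^j(\gamma(x)+\varrho(x))$, where $C_1$ does not depend on $C_0$. For $C_0$ large, this yields
$$\|\mathbf 1_{(B^*)^c}\mathcal Jg\|_2\le2C_1^j\|f\mathbf 1_{B^c}\|_2+e^{-j}\|f\|_2.\tag{6}$$

Suppose that $\int_B\langle Q_yg,g\rangle dy\le\|g\|_2^2/4$. By the definition of $B^*$,
$$\int_{B^*}|\mathcal Jg|^2\le2\int_B\langle Q_yg,g\rangle\,dy\le\|g\|_2^2/2 .$$
The left side of (6) is then at least $\|g\|_2/\sqrt2\ge e^{-C\kappa d}\|f\|_2$, by (5). Taking $C_2$ large and then $c_0$ small, we obtain $\|f\mathbf 1_{B^c}\|_2^2\ge e^{-L/4}\|f\|_2^2$. The map $f\mapsto g$ is a linear bijection, so the min–max principle completes the proof. ∎

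## 5 Proofs related to Section 3

Write $\beta=D/n$ and $\psi=Y-s_m(X)$. Let $P$ be the law of $(X,Y)$ and $P_n$ the empirical measure. Set
$$F=\frac1n\sum_i\psi_i\varphi_i,\qquad\Delta=\hat s_m-s_m=G^{-1}F .$$
Since $\mathbb E[\psi\varphi(X)]=0$, we have $\mathbb E\|F\|_2^2=\beta\mathcal C_m^2$.

For $p\ge2$, apply Rosenthal's inequality (T5) to $F(x)$ and integrate in $x$. The kernel $\langle\varphi(x),\varphi(y)\rangle^2/D$ is bounded by $D$ and is a probability density in each variable. Jensen's inequality therefore gives
$$\mathbb E\|F\|_p^p\le C_p(\beta^{p/2}+\beta^{p-1})\mathbb E|\psi|^p\le C_p\beta^{p/2}\mathbb E|\psi|^p.\tag{7}$$
The next proposition gives the same bound for $\Delta$, without assuming $s_*\in m$. We prove it in Section 5.3.

**Proposition 7.** *Let $m$ be the standard model, $|Y|\le1$ and $p\ge2$. If $n\ge C_pD$, then $\mathbb E\|\Delta\|_p^p\le C_p\beta^{p/2}$.*

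We denote by $\tilde G$ and $\tilde F$ the sums $G$ and $F$ with their first term deleted. Then $\tilde\Delta=\tilde G^{-1}\tilde F$ is the estimation error for the remaining $n-1$ observations, and
$$\Delta-\tilde\Delta=\frac{\psi_1-\tilde\Delta(X_1)}n\,G^{-1}\varphi_1.\tag{8}$$

### 5.1 Proof of Theorem 4

*Step 1: translation invariance.* Put $F[f]=\frac1n\sum_if(X_i)\varphi_i$, and let $h$ be a real function on $(0,\infty)$. The variable $|h(G)\varphi_1|^2$ depends only on the differences $X_i-X_1$, so it is independent of $X_1$. Its mean is $\mathbb E\operatorname{tr}(Gh(G)^2)$. Conditioning on the design, we get
$$\mathbb E\|h(G)F\|_2^2=\frac{\|\sigma\|_2^2}n\,\mathbb E\operatorname{tr}(Gh(G)^2)+\mathbb E\|h(G)F[s_*-s_m]\|_2^2.\tag{9}$$

For $\nu\notin\Lambda$, let $V_\nu=h(G)F[e_\nu]$. Shifting all design points by $t$ preserves their law and turns $V_\nu$ into $e_\nu(t)O_tV_\nu$. Averaging in $t$ shows that the $V_\nu$, when square integrable, are centered and pairwise orthogonal. Expanding $s_*-s_m$ in a Fourier series and using Fatou's lemma, we get
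$$\mathbb E\|h(G)F[s_*-s_m]\|_2^2\le\|s_*-s_m\|_2^2\,\sup_{\nu\notin\Lambda}\mathbb E\|V_\nu\|_2^2.\tag{10}$$

*Step 2: linearization.* Let $V=\Delta-F=(G^{-1}-I)F$. We show that
$$\mathbb E\|V\|_2^2\le C\beta^2\mathcal C_m^2.\tag{11}$$
Applying (T1) to the matrices $\varphi_i\varphi_i^T/D$ gives $\mathbb EN(1/4)\le De^{-1/(4\beta)}$. Also $\mathbb E\operatorname{tr}(G-I)^2=D(D-1)/n$. By Theorem 2,
$$\mathbb E\operatorname{tr}[(G-I)^2G^{-1}]\le4D\beta+\big(\mathbb EN(1/4)\,\mathbb E\operatorname{tr}G^{-2}\big)^{1/2}\le CD\beta.\tag{12}$$
This bounds the first term of (9) for $h(x)=x^{-1}-1$.

By (10), it remains to treat $Y=\cos2\pi\nu X$ and $Y=\sin2\pi\nu X$ with $\nu\notin\Lambda$. In these cases $|\psi|\le1$ and $\mathbb EV=0$. The Efron–Stein inequality and (8) give
$$\mathbb E\|V\|_2^2\le n\,\mathbb E\|V-(\tilde\Delta-\tilde F)\|_2^2\le\frac2n\mathbb E|(G^{-1}-I)\varphi_1|^2+\frac2n\mathbb E\big[\tilde\Delta(X_1)^2|G^{-1}\varphi_1|^2\big].$$
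The first expectation on the right is the left side of (12). For the second, Proposition 7 gives $\mathbb E\tilde\Delta(X_1)^4\le C\beta^2$, and Theorem 2 gives $\mathbb E|G^{-1}\varphi_1|^4\le D\,\mathbb E\operatorname{tr}G^{-3}\le CD^2$. The Cauchy–Schwarz inequality proves (11).

*Step 3: the mean.* Let $\Gamma=G-I$. Since $V=-\Gamma F-\Gamma V$,
$$T:=\|\Delta\|_2^2-\|F\|_2^2=-2\langle\Gamma F,F\rangle-2\langle\Gamma F,V\rangle+\|V\|_2^2 .$$
Moreover,
$$\Gamma F=\frac{D-1}nF+\frac1{n^2}\sum_{i\ne j}(\varphi_i\varphi_i^T-I)\psi_j\varphi_j .$$
Each term of the last sum is centered in each of its two observations, and has second moment $D(D-1)\mathcal C_m^2$. Hence
$$0\le\mathbb E\langle\Gamma F,F\rangle\le\beta^2\mathcal C_m^2,\qquad\mathbb E\|\Gamma F\|_2^2\le3\beta^2\mathcal C_m^2 .$$
Together with (11), this gives $|\mathbb ET|\le C\beta^2\mathcal C_m^2$, which is (i).

*Step 4: sufficiency in (ii).* Let $D\to\infty$ and $\beta\to0$. Then $\psi$ tends to $\zeta=Y-s_*(X)$ in $L_2$, and $\|\Delta-F\|_2=o_{\mathbb P}(\sqrt\beta)$ by (11).

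Choose a bounded function $\zeta'$ of $(X,Y)$, close to $\zeta$ in $L_2$, with $\mathbb E[\zeta'|X]=0$. Put $F'=\frac1n\sum_i\zeta_i'\varphi_i$. Then $\mathbb E\|F-F'\|_2^2=\beta\,\mathbb E(\psi-\zeta')^2$. Expanding the square shows that $\|F'\|_2^2/\beta$ has mean $\mathbb E\zeta'^2$ and variance $O(1/n+1/D)$. Letting first $n\to\infty$ and then $\zeta'\to\zeta$ proves the convergence.

*Step 5: necessity in (ii).* If $D$ is constant along a subsequence, $n\|\Delta\|_2^2$ converges in law to the squared norm of a centered Gaussian vector with nonzero covariance. This limit is not constant.

Suppose instead that, along a subsequence, $\beta\to\beta_0>0$ and $\|\Delta\|_2^2\to\beta_0\|\sigma\|_2^2$ in probability. We adapt the leverage argument of [Mou22]. Fix $\eta>0$ and take $h(x)=\min\{x^{-1},(\eta x)^{-1/2}\}$.

The variable $\|h(G)F\|_2^2$ is at most $\|\Delta\|_2^2$. It is also at most $\eta^{-1}F^TG^{-1}F\le\eta^{-1}P_n\psi^2$, so it is uniformly integrable. Since $xh(x)^2\ge(x+\eta)^{-1}$, formula (9) implies
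$$\limsup t_n\le\beta_0,\qquad t_n=\frac1n\mathbb E\operatorname{tr}(G+\eta I)^{-1}.$$
Let $k=\varphi_1^T(\tilde G+\eta I)^{-1}\varphi_1/n$. Interlacing gives $\mathbb Ek\le t_n+1/(n\eta)$. The Sherman–Morrison formula and Jensen's inequality give
$$\beta-\eta t_n=\mathbb E\frac k{1+k}\le\frac{\mathbb Ek}{1+\mathbb Ek}.$$
In the limit, $1-\eta\le1/(1+\beta_0)$. This is false for small $\eta$. ∎

### 5.2 Proof of Theorem 3

We may take $A=1$. In this proof constants may depend on $\alpha$. We have $|\psi|\le b\le C\ln n$, and $\mathbb E|\psi|^p\le C_p$ by (T4). Recall that $\|\Delta\|_2^2=\|F\|_2^2+T$.

*Step 1: the linear part.* Write
$$\|F\|_2^2=\beta P_n\psi^2+\frac1{n^2}\sum_{i\ne j}\psi_i\psi_j\langle\varphi_i,\varphi_j\rangle .$$
The second sum is a canonical $U$-statistic. In the notation of (T6),
$$a_1\le\sqrt{D\,\mathbb E\psi^4},\qquad a_2\le b^2,\qquad a_3\le b^2\sqrt D,\qquad a_4\le b^2D .$$
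Apply (T6) to this sum and Bernstein's inequality to $P_n\psi^2$, both with $x=C\ln n$. With probability at least $1-n^{-\alpha}/2$,
$$\big|\|F\|_2^2-\beta\mathcal C_m^2\big|\le C\beta\Big(\sqrt{\frac xD}+\frac{b^2x}D+\frac{b^2x^{3/2}}{\sqrt{nD}}+\frac{b^2x^2}n\Big)\le C\beta\sqrt{\frac{\ln n}D}.\tag{13}$$
The last step uses $b^4\ln n\le D\le n$ and $b\le C\ln n$.

*Step 2: fluctuations of $T$.* Let $\delta=T-(\|\tilde\Delta\|_2^2-\|\tilde F\|_2^2)$, and put
$$k=\frac{\varphi_1^T\tilde G^{-1}\varphi_1}n,\qquad t=\frac{\psi_1-\tilde\Delta(X_1)}{1+k}.$$
By (8), $\Delta=\tilde\Delta+\frac tn\tilde G^{-1}\varphi_1$. Therefore
$$n\delta=2t\,\big[(\tilde G^{-2}-I)\tilde F\big](X_1)+2(t-\psi_1)\tilde F(X_1)+\frac{t^2|\tilde G^{-1}\varphi_1|^2-D\psi_1^2}n .$$
Define
$$\Theta=b+\|\tilde G^{-1}\|+\beta^{-1/2}\big(\|\tilde G-I\|+\|\tilde F\|_2+|\tilde\Delta(X_1)|\big).$$
Then $|t|\le\Theta$, $|t-\psi_1|\le2\Theta^2\sqrt\beta$ and $\|\tilde G^{-2}-I\|\le2\Theta^3\sqrt\beta$. It follows that
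$$n|\delta|\le C\beta\,\Theta^5g(X_1),\qquad g=1+|g_1|+|g_2|,$$
where $g_1,g_2\in m$ have $L_2$ norm at most $1$ and do not depend on the first observation. In particular, $\|g\|_2\le3$ and $\|g\|_\infty\le3\sqrt n$.

Take $q=6(\alpha+3)$. Theorem 2, the matrix Bernstein inequality in (T1), (7) and Proposition 7 give
$$(\mathbb E\Theta^{5q})^{1/q}\le Cn^{1/q}(\ln n)^5\le Cn^{2/q}.$$
Let $\mathbb E^{(1)}$ denote integration over the first observation. Apply (T5) to the Doob martingale of $T$. By symmetry and Jensen's inequality,
$$\|T-\mathbb ET\|_{L_q(\mathbb P)}\le C\Big(\sqrt n\,\big\|(\mathbb E^{(1)}\delta^2)^{1/2}\big\|_{L_q(\mathbb P)}+n^{1/q}\|\delta\|_{L_q(\mathbb P)}\Big).$$
In the first term use Hölder's inequality and $\|g\|_{2q/(q-2)}\le3n^{1/q}$. In the second use $\|g\|_\infty\le3\sqrt n$. Both terms are at most $C\beta n^{-1/2+3/q}$. By Markov's inequality, $|T-\mathbb ET|\le C\beta n^{-1/3}$ with probability at least $1-n^{-\alpha}/2$.

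Together with (13), this proves (2). Inequality (1) follows from Theorem 4(i), because $\mathcal C_m\le A$ and $n^{-1/3}\le\max\{D^{-1/2},D/n\}$. ∎

### 5.3 Proof of Proposition 7

We follow Meyers' perturbation scheme for $L_p$ estimates [Mey63], with a random radius as in stochastic homogenization [DO19]. The regions where the perturbation is not small are handled by resampling. In this proof constants may depend on $p$.

Divide $\mathbb T$ into $M=KD$ equal arcs, called cells. Here $K\ge\max\{220,18c_p\}$ is a fixed integer and $c_p$ is the constant in (T4). A cell $\omega$ is *good* if $|MP_n(\omega)-1|\le1/K$, and *bad* otherwise. For a trigonometric polynomial $h$ of degree less than $D$ and $s\ge1$, Bernstein's inequality gives
$$\frac1M\sum_\omega\sup_\omega|h|^s\le2^s\|h\|_s^s,\qquad\frac1M\sum_\omega\operatorname{osc}_\omega h\le\frac{2\pi}K\|h\|_1.\tag{14}$$

*Step 1: perturbation.* For $g\in m$, we have $\langle F-\Delta,g\rangle=(P_n-P)(\Delta g)$. Let $\|g\|_{p'}\le1$, where $1/p+1/p'=1$. A good cell contributes at most
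$$M^{-1}\big(K^{-1}\sup_\omega|\Delta g|+\operatorname{osc}_\omega(\Delta g)\big).$$
By (14), all good cells together contribute at most $9\|\Delta\|_p/K$. By Hölder's inequality and (14), the bad cells contribute at most $2\mathcal Z^{1/p}$, where
$$\mathcal Z=\frac1M\sum_{\omega\text{ bad}}(1+MP_n(\omega))^p\sup_\omega|\Delta|^p .$$
Duality and (T4) now yield
$$\|\Delta\|_p\le2\|F\|_p+4c_p\mathcal Z^{1/p}.\tag{15}$$

*Step 2: a local sampling inequality.* Suppose that at least half of all cells are good. Let $\ell(y)\le M$ be the least $\ell\ge1$ such that at least half of the $\ell$ consecutive cells starting from the cell of $y$ are good. We claim that, for $f\in m$,
$$|f(x)|\le C\sqrt{DP_nf^2}\ \sup_y\frac{e^{2\ell(y)}}{1+D|x-y|},\tag{16}$$
where $|x-y|$ is the distance on $\mathbb T$.

Let $y$ maximize $|f(y)|/(1+D|x-y|)$, and put $\ell=\ell(y)$. Then $|f(y+t)|\le|f(y)|(1+D|t|)$ for all real $t$. The function
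$$g(t)=f(y+t)\frac{\sin Dt}{Dt}$$
has exponential type at most $5D$ and is bounded by $2|f(y)|$ on $\mathbb R$.

Among the $\ell$ cells, choose $j=\lceil\ell/4\rceil$ good ones, no two consecutive. Each contains a design point at which $f^2\le2MP_nf^2$. These points give $1/M$-separated nodes in $[-\ell/M,\ell/M]$. Interpolate $g$ at these nodes and evaluate at $0$.

The absolute values of the Lagrange coefficients sum to at most $(2\ell)^{j-1}/(j-1)!\le e^{2\ell}$. By (T4), the interpolation error is at most
$$2|f(y)|\frac{(5\ell/K)^j}{j!}\le2|f(y)|(20e/K)^j\le\tfrac12|f(y)| .$$
Thus $|f(y)|\le2e^{2\ell}\sqrt{2MP_nf^2}$, and (16) follows from the choice of $y$.

*Step 3: a random radius.* Fix a cell $\omega$. For $1\le R\le M$, let $I_R$ be the union of the cells at most $8^R$ cells away from $\omega$. Define the events
$$\mathcal E_R=\big\{|P_n(I_R)/P(I_R)-1|>2^{-R}/K\big\},$$
$$\mathcal B_R=\mathcal E_R\cup\{I_R\text{ contains }R\text{ consecutive cells, more than half of them bad}\}.$$
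If $\omega$ is bad, then $\mathcal B_1$ holds. In that case let $R_*$ be the largest $R$ for which $\mathcal B_R$ holds. Note that $\mathcal B_M$ is the event that more than half of all cells are bad.

Fix $R<M$, put $I=I_{R+1}$, and suppose that $R_*=R$. If $\ell=\ell(y)\ge R+3$, more than half of the $\ell-1$ cells starting from $y$ are bad. Since $\mathcal B_{\ell-1}$ fails, these cells are not all in $I_{\ell-1}$. Hence, for $x\in I$,
$$M|x-y|\ge8^{\ell-1}-\ell-8^{R+1}-1\ge8^{\ell-2}.$$
As $e^2<8$, inequality (16) gives
$$\sup_If^2\le C^RDP_nf^2\qquad(f\in m).\tag{17}$$
Also $MP_n(I)\le C^R$, because $\mathcal E_{R+1}$ fails.

Let $\mathcal F$ be generated by the index set $\{i:X_i\in I\}$ and by the observations outside this set. Then $\mathcal E_{R+1}\in\mathcal F$, and we claim that
$$\mathbb P(\mathcal B_R|\mathcal F)\le C^Re^{-cR/\beta}\qquad\text{on }\mathcal E_{R+1}^c.\tag{18}$$
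Indeed, the number of points in $k$ given cells of $I$ is conditionally binomial. Its mean is within a factor $1\pm2^{-R-1}/K$ of $kn/M$. By Chernoff's bound, a relative deviation from $kn/M$ larger than $t\in[2^{-R}/K,1]$ has probability at most $2e^{-ct^2k/\beta}$.

The event $\mathcal E_R$ is empty if $I_R=\mathbb T$. Otherwise we apply this bound with $k\ge8^R$ and $t=2^{-R}/K$. In the other part of $\mathcal B_R$, at least $R/4$ of the $R$ cells deviate in the same direction. There are at most $C^R$ choices for these cells, and we take $t=1/K$. This proves (18). The same argument without conditioning gives $\mathbb P(\mathcal B_M)\le e^{-cn}$ for small $\beta$.

*Step 4: resampling.* Redraw the observations with $X_i\in I$ from their conditional law given $\mathcal F$. The new sample has the same law as the old one, and the two are independent given $\mathcal F$. Mark the new quantities with a prime, and put $f=\Delta-\Delta'$. The normal equations for the two samples give
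$$P_nf^2=(P_n-P_n')\big[(Y-\hat s_m')f\big]\le2P_n(I)\big(1+\sup_I|\hat s_m'|\big)\sup_I|f| .$$
On $\{R_*=R\}$, inequality (17) therefore implies
$$(1+MP_n(\omega))\sup_\omega|\Delta|\le C^R\big(1+\sup_I|s_m|+\sup_I|\Delta'|\big).$$
Given $\mathcal F$, the right side is independent of $\mathcal B_R$. Raise the inequality to the power $p$, take expectations using (18), and bound the suprema over $I$ by sums over its cells. Averaging over $\omega$ and using (14), we get
$$\mathbb E[\mathcal Z\mathbf 1_{\mathcal B_M^c}]\le\sum_{R\ge1}C^Re^{-cR/\beta}\big(1+\|s_m\|_p^p+\mathbb E\|\Delta\|_p^p\big).$$

Finally, we always have $\|\Delta\|_\infty\le2D^{3/2}\|G^{-1}\|$. By Theorem 2, $\mathbb E\|\Delta\|_p^p$ is therefore finite, and the Cauchy–Schwarz inequality gives $\mathbb E[\mathcal Z\mathbf 1_{\mathcal B_M}]\le Cn^Ce^{-cn}$. Since $\|s_m\|_p\le c_p$, we conclude that, for small $\beta$,
$$\mathbb E\mathcal Z\le Ce^{-c/\beta}\big(1+\mathbb E\|\Delta\|_p^p\big).$$
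Insert this bound and (7) into (15). For small $\beta$, the term $\mathbb E\|\Delta\|_p^p$ on the right is absorbed by the left side. ∎

### 5.4 Proof of Theorem 5

(i) Let $s_*\in m$. The last term of (9) vanishes, so the proof of Theorem 4(i) applies without Proposition 7.

Suppose also that $|Y|\le1$, so that $b\le2$. Given the design, $\Delta(x)$ is a sum of independent, centered and bounded variables. It is sub-Gaussian with variance proxy $C\varphi(x)^TG^{-1}\varphi(x)/n$. By Jensen's inequality and Theorem 2,
$$\mathbb E\|\Delta\|_p^p\le C_p\beta^{p/2}D^{-1}\mathbb E\operatorname{tr}G^{-p/2}\le C_p\beta^{p/2}.$$
This replaces Proposition 7, and Section 5.2 applies unchanged.

(ii) Use (9) and (10) with $h(x)=1/x$. The first term of (9) is covered by (i). For $q\ge\max\{4,2/\delta\}$, Theorem 2 and (7) give
$$\mathbb E\|V_\nu\|_2^2\le\big(\mathbb E\|G^{-1}\|^q\big)^{2/q}\big(\mathbb E\|F[e_\nu]\|_2^4\big)^{1/2}\le C_\delta D^\delta\beta .\qquad∎$$

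### 5.5 Probabilistic and analytic tools

**(T1) Matrix inequalities** [Tro12]. For a fixed Hermitian $H$ and a random Hermitian $Z$, Lieb's theorem gives $\mathbb E\operatorname{tr}e^{H-Z}\le\operatorname{tr}\exp(H+\ln\mathbb Ee^{-Z})$. If $0\preceq Z\preceq I$, then $e^{-Z}\preceq I-Z/2$, and hence
$$\mathbb E\operatorname{tr}\exp\big(H+\tfrac12\mathbb EZ-Z\big)\le\operatorname{tr}e^H .$$
The matrix Bernstein inequality gives $\mathbb P(\|G-I\|\ge t)\le2D\exp\big(-ct^2/(\beta(1+t))\big)$.

**(T2) The Turán–Nazarov inequality** [Naz93]. If $g$ is a trigonometric polynomial on $\mathbb T$ with at most $D$ terms and $|E|>0$, then $\sum|\hat g|\le(C/|E|)^{D-1}\sup_E|g|$. Apply this on the closed curves $t\mapsto x+tv$. For $g\in m$ with $\|g\|_2=1$ and $0<\epsilon\le1$, we get $\mathbb P(|g(X)|\le\epsilon)\le C\epsilon^{1/D}$.

**(T3) The Remez and Bernstein–Walsh inequalities** [BE95]. Suppose that a polynomial of degree at most $j$ is bounded by $1$ on a subset of $[-a,a]$ of measure $a/2$. Then it is bounded by $16^j$ on $[-a,a]$ and by $48^j$ on the disc $|z|\le a$.

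**(T4) The inequalities of Bernstein and M. Riesz** [Zyg02]. A trigonometric polynomial of degree $l$ satisfies $\|h'\|_s\le2\pi l\|h\|_s$ for $s\ge1$. An entire function of exponential type $\tau$, bounded on $\mathbb R$, satisfies $\sup_{\mathbb R}|g'|\le\tau\sup_{\mathbb R}|g|$. For $1<p<\infty$, the Fourier partial sum operators have norm at most some $c_p$ on $L_p(\mathbb T)$ and on $L_{p'}(\mathbb T)$, uniformly in the degree.

**(T5) The Burkholder–Rosenthal inequality** [Bur73]. For martingale differences $d_i$ and $q\ge2$,
$$\mathbb E\Big|\sum_id_i\Big|^q\le C_q\Big[\mathbb E\Big(\sum_i\mathbb E[d_i^2|\mathcal F_{i-1}]\Big)^{q/2}+\sum_i\mathbb E|d_i|^q\Big].$$

**(T6) Canonical $U$-statistics** [GLZ00, HR03]. Let the $Z_i$ be i.i.d., and let $h$ be a bounded symmetric kernel with $\mathbb Eh(z,Z_1)=0$ for all $z$. Put $a_1^2=\mathbb Eh(Z_1,Z_2)^2$, $a_3^2=\sup_z\mathbb Eh(z,Z_1)^2$ and $a_4=\|h\|_\infty$. Let $a_2$ be the norm of $h$ as an integral operator on $L_2$. With probability at least $1-Ce^{-x}$,
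$$\Big|\sum_{i\ne j}h(Z_i,Z_j)\Big|\le C\big(na_1\sqrt x+na_2x+\sqrt n\,a_3x^{3/2}+a_4x^2\big).$$

## References

[BE95] P. Borwein and T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.

[Bur73] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1, 1973.

[CDL13] A. Cohen, M. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. *Found. Comput. Math.* 13, 2013.

[DO19] M. Duerinckx and F. Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. arXiv:1903.02329.

[GLZ00] E. Giné, R. Latała and J. Zinn. Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II*. Birkhäuser, 2000.

[GPR07] K. Gröchenig, B. Pötscher and H. Rauhut. Learning trigonometric polynomials from random samples and exponential inequalities for eigenvalues of random matrices. arXiv:math/0701781.

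[HKZ14] D. Hsu, S. Kakade and T. Zhang. Random design analysis of ridge regression. *Found. Comput. Math.* 14, 2014.

[HR03] C. Houdré and P. Reynaud-Bouret. Exponential inequalities, with constants, for U-statistics of order two. In *Stochastic Inequalities and Applications*. Birkhäuser, 2003.

[Kov01] O. Kovrijkine. Some results related to the Logvinenko–Sereda theorem. *Proc. Amer. Math. Soc.* 129, 2001.

[LM16] G. Lecué and S. Mendelson. Performance of empirical risk minimization in linear aggregation. *Bernoulli* 22, 2016.

[Mey63] N. G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. *Ann. Scuola Norm. Sup. Pisa* 17, 1963.

[Mou22] J. Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50, 2022. arXiv:1912.10754.

[Naz93] F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *Algebra i Analiz* 5, 1993.

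[Oli16] R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166, 2016.

[Sau16] A. Saumard. On optimality of empirical risk minimization in linear aggregation. arXiv:1605.03433. *Bernoulli* 24, 2018.

[Sau17] A. Saumard. A concentration inequality for the excess risk in least-squares regression with random design and heteroscedastic noise. arXiv:1702.05063.

[Tro12] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

[XS26] H. Xu and Y. Shen. Non-asymptotic analysis of expected reconstruction risk for trigonometric polynomial models. arXiv:2609.29286.

[Zyg02] A. Zygmund. *Trigonometric Series*, third edition. Cambridge University Press, 2002.
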